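\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ps}[1]{\langle #1\rangle}

\begin{document}
\title{The Redundancy of Tree-Structured Vector Quantization in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tree-structured vector quantizer encodes a vector through a sequence of nearest-neighbor decisions, each among at most $m$ alternatives. We ask how close such a quantizer can come to the rate-distortion function $R(D)$ of a memoryless Gaussian source when the dimension, the depth and all test vectors are unrestricted. Firstly, we determine the least redundancy up to universal constants, for every $m\ge2$ and every rate of at least half a bit. It is of order $\min\{R(D),\log L\}(\log L)/L$, where $L=2+2\log m$. Hence no tree of bounded branching achieves $R(D)$, and the loss persists at high resolution. Secondly, for fixed $D$ and growing $m$, we show that the least redundancy is asymptotic to $R(D)\log\log m/(2\log m)$. A single spherical codebook with $m$ points attains this value, so no tree improves on it to leading order. The same formula holds for entropy-coded trees of any shape, with $m$ replaced by the search cost per sample. The converses apply to all trees with convex cells, including greedy residual quantizers and greedily encoded sparse regression codes.
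\end{abstract}

\begin{IEEEkeywords}
Lossy data compression, Rate-distortion, Tree-structured vector quantization, Residual vector quantization, Redundancy, Spherical codebook, Stochastic localization
\end{IEEEkeywords}

\section{Introduction}

Shannon~\cite{shannon} showed that a memoryless standard Gaussian source can be described within mean squared error $D\in(0,1)$ at any rate above
\begin{equation}
R(D)=\frac12\log\frac1D .
\end{equation}
His codes require a search through exponentially many codewords. The classical remedy is {\em tree-structured vector quantization} (TSVQ)~\cite{buzo,chou}. Here the encoder compares the source vector with at most $m$ test vectors, moves to the child indexed by the nearest one, and repeats. Greedy multistage, or residual, quantization~\cite{juang} is a special case, and it is now a standard component of neural codecs~\cite{soundstream}.

The price of this structure has remained unclear. The Gaussian source is successively refinable~\cite{equitz}, so nothing is lost when $m$ grows exponentially with the dimension. For binary trees, the experiments and heuristic analysis of Neuhoff and Lee~\cite{neuhofflee} (see also~\cite[Section~V]{grayneuhoff}) suggest that the usual design algorithm produces cells no better than cubes. That evidence concerns one design method. It leaves open whether a well-designed tree with bounded branching can approach $R(D)$ as the dimension grows. The known converses for general quantizers do not decide this, since the gap they give vanishes with the dimension. In this paper, we prove that no such tree exists, and we determine how the loss depends on $m$ and $D$.

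\subsection{Main Contributions and Related Works}
\begin{enumerate}
\item We find the order of the least redundancy of $m$-ary trees, uniformly in $m\ge2$ and $D\le1/2$. It is linear in the rate up to about $\log\log m$ nats, and then saturates at order $(\log\log m)^2/\log m$. To the best of our knowledge, no positive lower bound valid for all trees in all dimensions was previously known, even for $m=2$.

\item We find the exact leading term for fixed $D$ and large $m$. A gap of order $\log\log m/\log m$ was obtained by Venkataramanan, Sarkar and Tatikonda~\cite{vst} for a greedy encoder of random sparse regression codes; see also No and Weissman~\cite{noweissman}. The closest work to ours is that of Reeves and Venkataramanan~\cite{reeves}, who give tight upper and lower bounds for correlation-based greedy encoding with an i.i.d.\ Gaussian design matrix and any power allocation. Those lower bounds concern one random ensemble and one encoding rule. Ours hold for every codebook, including codebooks that depend on the earlier decisions.

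\item We extend the exact result to trees of arbitrary shape whose output is entropy coded, subject only to a bound on the expected search cost.
\end{enumerate}

The achievability proofs use known tools, chiefly the spherical codebook analysis of~\cite{lapidoth,kostina,zhou}. The converses are the new part. They observe the source through a Gaussian channel of increasing signal-to-noise ratio, which is Eldan's stochastic localization~\cite{eldan}, and use the I-MMSE relation~\cite{gsv}. We also borrow the entropic stability argument of Chen and Eldan~\cite{cheneldan}, the idea of measuring an entropy deficit through the posterior covariance~\cite{els}, and a form of the level-one inequality~\cite{talagrand}.

\subsection{Organization of the Rest of the Paper}
Section~\ref{sec:model} defines the problem and lists the published results that we use. Section~\ref{sec:main} states the two theorems, which are proved in Sections~\ref{sec:order} and~\ref{sec:exact}. The Appendix contains the proofs of the lemmas.

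\section{The Tree-Structured Quantization Problem}\label{sec:model}
\subsection{Notation}
Rates are in nats and logarithms are natural. We write $|x|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the positive semidefinite order, and $t_+=\max\{t,0\}$. The standard Gaussian density and tail probability are $\varphi$ and $\mathrm{Q}$. The letters $c$ and $C$ denote positive universal constants that may change from line to line. A density $f$ is {\em $w$-strongly log-concave} if $f(x)e^{w|x|^2/2}$ is log-concave.

\subsection{System Model}
The source vector is $X\sim\mathcal N(0,I_n)$.

\begin{definition}
A {\em tree quantizer} $T$ in dimension $n$ consists of
\begin{itemize}
\item a finite rooted tree in which each internal node $z$ has $m_z\ge2$ children;
\item a convex cell $A_v\subseteq\bbR^n$ with $P_v:=\Pr\{X\in A_v\}>0$ for each node $v$, such that the root cell is $\bbR^n$ and the children of each node partition its cell up to a null set;
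\item a reproduction point $\hat x_j\in\bbR^n$ for each leaf $j$.
\end{itemize}
It is {\em $m$-ary} if $m_z\le m$ for all $z$.
\end{definition}

Nearest-neighbor tests, maximum-correlation tests and hyperplane cuts all produce convex cells. Null cells are discarded, and a node with one child is merged with that child. Let $J$ be the leaf whose cell contains $X$. The {\em distortion}, {\em rate}, {\em entropy} and {\em search cost} of $T$ are
\begin{equation}
\mathsf d(T)=\frac{\E|X-\hat x_J|^2}{n},\quad
\mathsf r(T)=\frac1n\sum_{z}P_z\log m_z,\quad
\mathsf h(T)=\frac{H(J)}{n},\quad
\mathsf k(T)=\frac1n\sum_zP_z\,m_z,
\end{equation}
where the sums run over internal nodes. The rate is the expected cost of describing the path. For a balanced tree it equals $\frac1n\log(\text{number of leaves})$, and for a pruned binary tree it is the expected depth in bits per sample, converted to nats. Always $\mathsf h(T)\le\mathsf r(T)$. The search cost is the expected number of test vectors examined per source sample.

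\subsection{Existing Results and Definitions}
\begin{definition}
The {\em redundancy of $m$-ary trees} and the {\em redundancy at search cost $K$} are
\begin{align}
\Delta_m(D)&:=\inf\{\mathsf r(T): T\text{ is $m$-ary},\ \mathsf d(T)\le D\}-R(D),\\
\Gamma_K(D)&:=\inf\{\mathsf h(T): \mathsf k(T)\le K,\ \mathsf d(T)\le D\}-R(D).
\end{align}
Both infima range over all dimensions $n$.
\end{definition}

Shannon's converse says only that these quantities are nonnegative. We rely on the following facts.
\begin{itemize}
\item[(F1)] Marginals of log-concave functions are log-concave. A $w$-strongly log-concave law has covariance $\preceq I/w$, and its marginals are $w$-strongly log-concave~\cite{brascamplieb}. On $\bbR$, such a law is the image of $\mathcal N(0,1)$ under a nondecreasing $w^{-1/2}$-Lipschitz map~\cite{caffarelli}.
\item[(F2)] A real log-concave random variable $V$ satisfies $\E V^2\le C(\E|V|)^2$ (Borell's lemma~\cite{bgvv}). If it has density $q$ and distribution function $F$, then $q\circ F^{-1}$ is concave~\cite{bobkov}. Hence $q\ge(\sup q)\min\{F,1-F\}$.
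\item[(F3)] Let $g_1,g_2$ be lower semicontinuous integrable functions on $\bbR^n$ with positive integrals. Then there are $y_0,y_1\in\bbR^n$ and an affine $l:[0,1]\to[0,\infty)$ with $\int_0^1l(t)^{n-1}g_i((1-t)y_0+ty_1)\,\dd t>0$ for $i=1,2$~\cite{lovasz}.
\item[(F4)] For $n\ge3$, a convex body $A$ can be covered by at most $Cn^2\vol(A+B_r)/\vol(B_r)$ translates of the ball $B_r$ of radius $r$~\cite{rogers,rogerszong}.
\item[(F5)] A cap of angular radius $\theta\le\pi/2$ occupies at least a fraction $(\sin\theta)^{n-1}/\sqrt{2\pi n}$ of the sphere in $\bbR^n$. This follows from the cap bound used in~\cite[Theorem~37]{kostina}, since $\Gamma(\frac n2+1)/\Gamma(\frac{n+1}2)\ge\sqrt{n/2}$.
\end{itemize}

\section{Main Results}\label{sec:main}
\subsection{Redundancy at All Branching Factors}
\begin{theorem}\label{thm:order}
Let $L:=2+2\log m$. There are universal constants $c,C>0$ such that, for all $m\ge2$ and $0<D\le1/2$,
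\begin{equation}
c\,\min\{R(D),\log L\}\,\frac{\log L}{L}\ \le\ \Delta_m(D)\ \le\ C\,\min\{R(D),\log L\}\,\frac{\log L}{L}.
\end{equation}
The upper bound is attained with nearest-neighbor tests.
\end{theorem}
We prove Theorem~\ref{thm:order} in Section~\ref{sec:order}, and we comment on it here.

First, $\inf_{D\le1/2}\Delta_2(D)>0$. Unstructured quantizers recover the whole space-filling gain as $n\to\infty$, whereas binary trees forfeit a fixed amount of it in every dimension.

Second, convexity is essential, because the cells of any quantizer can be indexed by a binary tree with nonconvex intermediate cells. In particular, the theorem does not cover encoders that revise earlier decisions, such as beam search.

Finally, we do not determine the best constants. Whether binary trees can beat the high-resolution loss $\frac12\log\frac{\pi e}6$ of the cube remains open.

\subsection{Exact Asymptotics}
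\begin{theorem}\label{thm:exact}
As $m,K\to\infty$, uniformly for $D$ in compact subsets of $(0,1)$,
\begin{equation}
\Delta_m(D)=(1+o(1))\,R(D)\,\frac{\log\log m}{2\log m},\qquad
\Gamma_K(D)=(1+o(1))\,R(D)\,\frac{\log\log K}{2\log K}.
\end{equation}
\end{theorem}
The proof is in Section~\ref{sec:exact}. The first expression is the familiar redundancy $(\log n)/(2n)$ of block codes~\cite{zyw,yangzhang}, evaluated at the dimension $n\approx(\log m)/R(D)$ in which $m$ codewords suffice. Thus arranging $m$-point searches in a tree gives no leading-order advantage over one such search.

The reason is as follows. In an ideal code the quantization error is white and Gaussian. We show that each efficient convex split instead makes the cell thin, by a factor of about $\sqrt{\log m}$, in one new direction. This costs $\frac12\log\log m$ nats, and a path contains at least about $nR(D)/\log m$ such splits.

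\begin{corollary}\label{cor}
Fix $R>0$. Every $m$-ary tree quantizer of rate at most $R$, in any dimension, has distortion at least
\begin{equation}
e^{-2R}\Big(1+(1-o(1))\,R\,\frac{\log\log m}{\log m}\Big),\qquad m\to\infty. \label{eq:cor}
\end{equation}
This includes every greedy residual quantizer with at most $m$ codewords per stage.
\end{corollary}
Indeed, fix $\epsilon\in(0,1)$ and let $D$ be the value of \eqref{eq:cor} with $1-\epsilon$ in place of $1-o(1)$. Theorem~\ref{thm:exact} gives $R(D)+\Delta_m(D)>R$ for large $m$.

The distortion found in~\cite{reeves} for random sparse regression codes with $m$ columns per section matches \eqref{eq:cor} when $n\to\infty$ and then $m\to\infty$. Those codes are therefore asymptotically optimal among all trees. The authors of~\cite{vst} also asked for encoders whose complexity is polynomial in the reciprocal of the gap. No tree quantizer has this property, since by Theorem~\ref{thm:exact} a gap $\Delta\to0$ requires $\log K\ge(1-o(1))\frac{R(D)}{2\Delta}\log\frac1\Delta$.

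\section{Proof of the Redundancy at All Branching Factors (Theorem~\ref{thm:order})}\label{sec:order}
\subsection{Preliminaries for the Achievability Proof}
Let $U_1,\dots,U_N$ be independent and uniform on the unit sphere of $\bbR^n$, where $n\ge3$. Let $\Theta$ be the smallest angle between $X$ and the $U_j$, and put $S:=\sin\min\{\Theta,\pi/2\}$. By rotation invariance $\Theta$ is independent of $X$. By (F5),
\begin{equation}
\Pr\{S>t\}\le\exp\{-Nt^{n-1}/\sqrt{2\pi n}\},\qquad t>0. \label{eq:cap}
\end{equation}
Thus $NS^{n-1}/\sqrt{2\pi n}$ is stochastically dominated by a standard exponential variable. Jensen's inequality gives
\begin{equation}
\E S^2\le(\sqrt{2\pi n}/N)^{2/(n-1)}. \label{eq:cap2}
\end{equation}

We also need a scalar tree. Given $0<\tau\le1$, split $\bbR$ repeatedly at conditional medians, and stop when an interval has length at most $\tau$. Let $\mathcal I$ be the final interval containing $X_1$, with length $|\mathcal I|$ and probability $P(\mathcal I)$. Every split is equiprobable, so the rate is $\E\log(1/P(\mathcal I))$. Within distance $\tau$ of $X_1$, the function $\log\varphi$ differs from $\log\varphi(X_1)$ by at most $\kappa:=\tau(|X_1|+\tau)$. The parent of $\mathcal I$ contains an interval of length $\tau$ that contains $\mathcal I$. Therefore
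\begin{equation}
\max\{|\mathcal I|,\tau/2\}\,\varphi(X_1)e^{-\kappa}\le P(\mathcal I)\le|\mathcal I|\,\varphi(X_1)e^{\kappa},
\end{equation}
and consequently
\begin{equation}
\E\log\frac{|\mathcal I|}{P(\mathcal I)}\le\frac12\log(2\pi e)+2\tau,\qquad \E\frac1{|\mathcal I|}\le\frac2\tau\,\E e^{2\kappa}\le\frac C\tau. \label{eq:scalar}
\end{equation}
This tree is infinite, but every path taken by the encoder is finite. Whenever we use it, the distortion is strictly below $D$. Pruning at a large depth, with reproduction $0$ at the new leaves, then gives a finite tree with distortion at most $D$ and no larger rate.

\subsection{Achievability Proof}
Write $R=R(D)$, and let $m_0$ be a sufficiently large universal constant.

{\em Case 1: $m\le m_0$.} Take $n=1$ and the scalar tree with $\tau=\sqrt D$, reproducing at midpoints. The distortion is at most $D/4$. By \eqref{eq:scalar} and Jensen's inequality, the rate is at most $R+C$. This suffices because $L$ is bounded and $R\ge\frac12\log2$.

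{\em Case 2: $m>m_0$ and $R\le3\log L$.} Put
\begin{equation}
n=\Big\lfloor\frac{\log m}{2R}\Big\rfloor,\qquad N=\Big\lceil\sqrt{2\pi n}\,\big(D(1-2/n)\big)^{-(n-1)/2}\Big\rceil,\qquad k=\big\lceil\sqrt{n/D}\big\rceil .
\end{equation}
Use one nearest-neighbor test among the points $(2i\sqrt n/k)U_j$, where $0\le i\le k$ and $1\le j\le N$. Choosing the best direction and then the best multiple of it gives squared error at most $|X|^2S^2+D+(|X|-2\sqrt n)_+^2$. By Gaussian concentration, the last term has mean at most $2e^{-n/2}$. This is at most $D$, because $D\ge L^{-6}$ and $n\ge cL/\log L$. By \eqref{eq:cap2}, the mean squared error is at most $(n-2)D+2D=nD$, so some realization of the codebook has distortion at most $D$. Moreover,
\begin{equation}
\log((k+1)N)\le nR+\log n+C\le\log m .
\end{equation}
Hence $\Delta_m(D)\le(\log n+C)/n\le CR(\log L)/L$.

{\em Case 3: $m>m_0$ and $R>3\log L$.} Put $n=\lfloor(\log m)/(2\log L)\rfloor$, $\tau=n^{3/2}\sqrt D$ and $r=\sqrt{(n-1)D}$. Then $\tau\le1/n$ and $r\le\tau/n$. Apply the scalar tree to each coordinate in turn, which locates $X$ in a box $\mathcal I_1\times\dots\times\mathcal I_n$. Cover the box by $N$ balls of radius $r$, and finish with one nearest-neighbor test among their centers. The distortion is at most $(1-1/n)D$. By (F4) and Stirling's formula, we may take
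\begin{equation}
\log N\le\sum_{i=1}^n\log(|\mathcal I_i|+2r)-\frac n2\log(2\pi eD)+C\log n\le\frac32n\log n+C\log n\le\log m .
\end{equation}
By \eqref{eq:scalar} and $\log(|\mathcal I|+2r)\le\log|\mathcal I|+2r/|\mathcal I|$, the rate is at most $R+2\tau+Cr/\tau+C(\log n)/n$. Hence $\Delta_m(D)\le C(\log L)^2/L$.

\subsection{Preliminaries for the Converse}\label{sec:prelim}
Fix any tree quantizer $T$ with $\mathsf d(T)\le D<1$, and set
\begin{equation}
a:=1/D-1,\qquad\rho:=\mathsf h(T)-R(D).
\end{equation}
For $w\ge1$ let $Y_w:=(w-1)X+B_{w-1}$, where $B$ is an independent standard Brownian motion in $\bbR^n$. Given the observations up to time $w$, the law of $X$ is $\mathcal N(Y_w/w,I/w)$. Let $\mu_v(w)$ be this law conditioned on $A_v$, with mean $b_v(w)$ and covariance $\Sigma_v(w)$. Since $A_v$ is convex, $\mu_v(w)$ is $w$-strongly log-concave. By (F1),
\begin{equation}
M_v(w):=I-w\Sigma_v(w)\quad\text{satisfies}\quad0\preceq M_v(w)\preceq I .
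\end{equation}
A {\em branch} is a node $v$ other than the root, and $v^-$ denotes its parent. For each branch define
\begin{align}
\ell_v(w)&:=-\log\Pr\{X\in A_v\mid X\in A_{v^-},Y_w\},&\delta_v(w)&:=b_v(w)-b_{v^-}(w),\\
\gamma_v(w)&:=\ell_v(w)-\frac w2|\delta_v(w)|^2,&\xi_v(w)&:=w\,\delta_v(w).
\end{align}
Note that $\ell_v(1)=\log(P_{v^-}/P_v)$ is deterministic. Let $\Pr_v$ and $\E_v$ denote probability and expectation given $X\in A_v$. For random variables $f_v$ indexed by the branches, the expected sum along the encoder's path is
\begin{equation}
\ps f:=\sum_{v}P_v\,\E_vf_v .
\end{equation}

The first lemma collects standard filtering identities.
\begin{lemma}\label{lem:sde}
Under $\Pr_v$, the process $W_w:=Y_w-\int_1^wb_v(s)\,\dd s$ is a Brownian motion in the filtration of $Y$, and
\begin{align}
\dd\ell_v&=-\delta_v^\top\dd W-\tfrac12|\delta_v|^2\,\dd w,\label{eq:dl}\\
\dd\xi_v&=(M_{v^-}-M_v)\,\dd W+w^{-1}M_{v^-}\xi_v\,\dd w,\label{eq:dxi}\\
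\dd\Sigma_v&=-\Sigma_v^2\,\dd w+\dd(\text{\rm martingale}).\label{eq:dS}
\end{align}
All stochastic integrals here are true martingales, and $M_v$ is a matrix supermartingale.
\end{lemma}

The second lemma shows what a small redundancy implies.
\begin{lemma}\label{lem:global}
For all $1\le w\le w'$,
\begin{align}
\ps{\ell(w)}&\ge\frac n2\log\Big(1+\frac aw\Big),\label{eq:g1}\\
\ps{\gamma(w)}&\le n\rho+\frac{na^2}{4w^2},\label{eq:g2}\\
\ps{|\xi(w')|^2}-\ps{|\xi(w)|^2}&\le\frac{na^2}w+2n\rho(w'+a),\label{eq:g3}\\
\frac12\int_1^\infty\E\big\|(s+a)\Sigma_J(s)-I\big\|_F^2\,\frac{\dd s}{s+a}&\le n\rho.\label{eq:g4}
\end{align}
\end{lemma}

The third lemma concerns a single split.
\begin{lemma}\label{lem:split}
For every branch $v$ and every $w\ge1$,
\begin{equation}
\gamma_v\ge c\log(1+\ell_v)\qquad\text{and}\qquad\xi_v^\top\Sigma_v\xi_v\le C(1+\gamma_v)^2 .
\end{equation}
\end{lemma}

The last lemma reverses Jensen's inequality. It is what makes the converse uniform in the rate.
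\begin{lemma}\label{lem:jensen}
Let $q$ be a positive log-concave probability density on $\bbR^n$. Let $\ell\ge0$ be a function such that $qe^\ell$ is log-concave and integrable. Then $\E_q\log(1+\ell)\ge c\log(1+\E_q\ell)$.
\end{lemma}
These four lemmas are proved in Appendices~\ref{app:sde}--\ref{app:jensen}.

Let $h_v(w):=\E_v\ell_v(w)$. By \eqref{eq:dl} and $\gamma_v\ge0$, we have $0\ge h_v'=-\frac12\E_v|\delta_v|^2\ge-h_v/w$. Hence
\begin{equation}
h_v(w)\text{ is nonincreasing and }w\,h_v(w)\text{ is nondecreasing.}\label{eq:mono}
\end{equation}
For $w>1$, let $q_v$ be the density of $Y_w$ given $X\in A_v$. It is positive, and it is log-concave by (F1). Bayes' rule gives $q_ve^{\ell_v}=(P_{v^-}/P_v)\,q_{v^-}$. So Lemma~\ref{lem:jensen} applies to $q_v$ and $\ell_v$. Combining it with Lemma~\ref{lem:split} and \eqref{eq:g2} yields
\begin{equation}
\sum_vP_v\log(1+h_v(w))\le C\,n\Big(\rho+\frac{a^2}{w^2}\Big),\qquad w>1.\label{eq:key}
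\end{equation}

\subsection{Converse Proof}
Let $T$ be $m$-ary with $\mathsf d(T)\le D\le1/2$, and put $\bar\rho:=\mathsf r(T)-R(D)\ge\rho\ge0$. Call a branch {\em rare} if $\ell_v(1)>L$. We first show that rare branches carry little information. With $p_v:=P_v/P_{v^-}$,
\begin{equation}
n\bar\rho\ge n\big(\mathsf r(T)-\mathsf h(T)\big)=\sum_vP_{v^-}\Big(p_v\log(m_{v^-}p_v)-p_v+\frac1{m_{v^-}}\Big),
\end{equation}
and every summand is nonnegative. If $v$ is rare and $k=m_{v^-}$, then $p_v<(ek)^{-2}$. The bracket is then at least $(1-3e^{-2})/k$, while $p_v\log(1/p_v)\le2e^{-2}/k$, which is smaller. By \eqref{eq:mono}, for every $w\ge1$,
\begin{equation}
\sum_{v\text{ rare}}P_vh_v(w)\le\sum_{v\text{ rare}}P_v\ell_v(1)\le n\bar\rho.\label{eq:rare}
\end{equation}

Let $\epsilon\in(0,1]$ be a constant to be chosen, and set
\begin{equation}
x_0:=\min\{a,L^{1/4}\},\qquad w_0:=a/x_0,\qquad s:=\epsilon L^{-3/4},\qquad w_1:=w_0/s .
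\end{equation}
Then $w_1>w_0\ge1$ and $a^2/w_1^2\le\epsilon^2/L$. If $v$ is not rare, \eqref{eq:mono} gives $h_v(w_0)\le L$ and $h_v(w_1)\ge s\,h_v(w_0)$. By concavity of the logarithm,
\begin{equation}
\log(1+h_v(w_1))\ge\frac{h_v(w_0)}L\log(1+\epsilon L^{1/4})\ge h_v(w_0)\,\frac{\epsilon\log L}{4L}.
\end{equation}
Sum this over the branches that are not rare. Using \eqref{eq:key} at $w_1$, and \eqref{eq:g1} and \eqref{eq:rare} at $w_0$, we obtain
\begin{equation}
\bar\rho+\frac{\epsilon^2}L\ge c_1\epsilon\,\frac{\log L}L\Big(\frac12\log(1+x_0)-\bar\rho\Big)
\end{equation}
for a universal $c_1>0$. Since $x_0\ge1$ and $\log L\ge1$, the choice $\epsilon=\min\{1,c_1(\log2)/4\}$ gives
\begin{equation}
(1+c_1)\bar\rho\ge\frac{c_1\epsilon}4\,\frac{\log L}L\log(1+x_0).
\end{equation}
Finally, $\log(1+x_0)\ge\min\{2R(D),\frac14\log L\}$. Theorem~\ref{thm:order} follows.

\section{Proof of the Exact Asymptotics (Theorem~\ref{thm:exact})}\label{sec:exact}
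Throughout this section $R=R(D)$, and $D$ ranges over a fixed compact subset of $(0,1)$. Asymptotic notation is uniform over this set, over the dimension and over the tree.

\subsection{Achievability Proof}
We follow the spherical codebook argument of~\cite{kostina,zhou}, adapted to expected distortion. Put
\begin{equation}
n=\Big\lfloor\frac{\log m-2\log\log m}R\Big\rfloor,\qquad t^2=D-\frac5n,\qquad N=\big\lceil\sqrt{2\pi n}\,(\log n)\,t^{-(n-1)}\big\rceil .
\end{equation}
Then $\log N=nR+\frac12\log n+\log\log n+O(1)\le\log m$ for large $m$. By \eqref{eq:cap}, $\Pr\{S>t\}\le1/n$, so $\E\cos\Theta\ge\sqrt{1-t^2}-2/n$. Use the codewords $gU_j$ with $g=\E|X|\cdot\E\cos\Theta$. Since $(\E|X|)^2\ge n-1$, the average distortion is
\begin{equation}
1-\frac{g^2}n\le1-\Big(1-\frac1n\Big)\Big(1-t^2-\frac4n\Big)\le D .
\end{equation}
Some realization is therefore a depth-one $m$-ary tree with distortion at most $D$, search cost at most $m$, and rate at most $R+(1+o(1))(\log n)/(2n)$. This proves both upper bounds, with $m=\lfloor K\rfloor$ for the second.

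\subsection{Preliminaries for the Converse}
An $m$-ary tree has $\mathsf k(T)\le m\,\mathsf r(T)/\log2$. Hence $\Delta_m(D)\ge\min\{1,\Gamma_K(D)\}$ for $K=m(R+1)/\log2$, and it suffices to bound $\Gamma_K(D)$ from below. We use the notation of Section~\ref{sec:prelim} and one more lemma, proved in Appendix~\ref{app:paths}.

\begin{lemma}\label{lem:paths}
For every branch $v$ and all $1\le w\le w'$,
\begin{align}
\Pr\nolimits_v\{w\ell_v(w)\le\ell_v(1)/2\}&\le8w/\ell_v(1),\label{eq:p1}\\
\E_v|\xi_v(w')-\xi_v(w)|^2&\le\max\Big\{2,\log\frac{w'}w\Big\}\big(\E_v|\xi_v(w')|^2-\E_v|\xi_v(w)|^2\big).\label{eq:p2}
\end{align}
\end{lemma}

\subsection{Converse Proof}
Let $\Lambda:=\log K$ and fix $\epsilon\in(0,1/4)$. Implied constants may depend on $\epsilon$. Let $\mathsf d(T)\le D$ and $\mathsf k(T)\le K$. We may assume $\rho\le R(\log\Lambda)/\Lambda$, since otherwise there is nothing to prove.

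{\em Step 1: Many branches carry nearly $\Lambda$ nats on the logarithmic scale.} Let
\begin{equation}
\mathcal V:=\{v:\Lambda^{1-\epsilon/2}\le\ell_v(1)\le(1+\epsilon)\Lambda\}.
\end{equation}
We have $\sum_vP_v\ell_v(1)=H(J)\ge nR$, and we claim that branches outside $\mathcal V$ contribute $o(n)$ to this sum.

If $\ell_v(1)>(1+\epsilon)\Lambda$, then $P_v\ell_v(1)\le2\Lambda K^{-1-\epsilon}P_{v^-}$. Since $\sum_vP_{v^-}=n\,\mathsf k(T)\le nK$, these branches contribute at most $2n\Lambda K^{-\epsilon}$.

If $\ell_v(1)<\Lambda^{1-\epsilon/2}$, then \eqref{eq:mono} and concavity give, for large $\Lambda$,
\begin{equation}
\log(1+h_v(\sqrt\Lambda))\ge\log\big(1+\ell_v(1)/\sqrt\Lambda\big)\ge\ell_v(1)\Lambda^{\epsilon/2-1}.
\end{equation}
By \eqref{eq:key} with $w=\sqrt\Lambda$, these branches contribute $O(n\Lambda^{-\epsilon/2}\log\Lambda)$. The claim follows, and so for large $K$,
\begin{equation}
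\sum_{v\in\mathcal V}P_v\ge\nu:=(1-\epsilon)\frac{nR}\Lambda .
\end{equation}
Let $\Pr^*$ be the law obtained by drawing $v\in\mathcal V$ with probability proportional to $P_v$ and then running $Y$ under $\Pr_v$. For nonnegative $f$,
\begin{equation}
\ps f\ge\nu\,\E^*f_v.\label{eq:star}
\end{equation}

{\em Step 2: A typical branch is thin in the direction of $\delta_v$.} Put $w_*:=\Lambda^{1-\epsilon}$ and fix $w\in[\Lambda^\epsilon,w_*]$. All estimates below are uniform in $w$. With $\Pr^*$-probability $1-o(1)$,
\begin{equation}
\gamma_v(w_*)\le\Lambda^{\epsilon/8},\qquad w_*\ell_v(w_*)\ge\tfrac12\Lambda^{1-\epsilon/2},\qquad|\xi_v(w_*)-\xi_v(w)|^2\le\Lambda^{1-3\epsilon/4}.\label{eq:events}
\end{equation}
For the first inequality, \eqref{eq:g2} and \eqref{eq:star} give $\E^*\gamma_v(w_*)=O(\log\Lambda)$, and we apply Markov's inequality. The second fails with probability at most $8\Lambda^{-\epsilon/2}$, by \eqref{eq:p1}. For the third, \eqref{eq:p2}, \eqref{eq:g3} and \eqref{eq:star} give $\E^*|\xi_v(w_*)-\xi_v(w)|^2=O(\Lambda^{1-\epsilon}\log^2\Lambda)$.

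Let $u_v:=\delta_v/|\delta_v|$, with $u_v=0$ if $\delta_v=0$. On the event \eqref{eq:events}, for large $\Lambda$,
\begin{equation}
|\xi_v(w_*)|^2=2w_*\big(\ell_v(w_*)-\gamma_v(w_*)\big)\ge\tfrac12\Lambda^{1-\epsilon/2}.
\end{equation}
It follows on this event that
\begin{equation}
|u_v(w)-u_v(w_*)|=O(\Lambda^{-\epsilon/8}),\qquad w|\delta_v(w)|^2=\frac{|\xi_v(w)|^2}w\ge\beta:=\tfrac14\Lambda^{\epsilon/2}.
\end{equation}
Lemma~\ref{lem:split} also gives, on the same event,
\begin{equation}
1-u_v(w_*)^\top M_v(w_*)u_v(w_*)\le\frac{Cw_*(1+\gamma_v(w_*))^2}{|\xi_v(w_*)|^2}=O(\Lambda^{-\epsilon/4}).
\end{equation}
Hence $u_v(w)^\top M_v(w_*)u_v(w)=1-o(1)$ there. Let $\chi_v$ be the indicator of $\{w|\delta_v(w)|^2\ge\beta\}$. Both $\chi_v$ and $u_v(w)$ are known at time $w$, and $M_v$ is a positive semidefinite supermartingale. Therefore
\begin{equation}
\E^*\big[\chi_v\,u_v(w)^\top M_v(w)u_v(w)\big]\ge\E^*\big[\chi_v\,u_v(w)^\top M_v(w_*)u_v(w)\big]\ge1-o(1).\label{eq:thin}
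\end{equation}

{\em Step 3: Thin directions accumulate along the path.} In this step all quantities are evaluated at time $w$. For a symmetric matrix $M$ with eigenvalues $y_i$, let
\begin{equation}
\Phi(M):=\sum_i\big(y_i-\tfrac12\big)_+=\max_\Pi\ \tr\big[\Pi\big(M-\tfrac12I\big)\big],\label{eq:Phi}
\end{equation}
where the maximum is over orthogonal projections. Fix $Y_w$ and an internal node $z$, and let $\Pi$ attain the maximum for $M_z$. For each child $v$ of $z$ define
\begin{equation}
F_v:=\Phi(M_v)-\tr\big[\Pi\big(M_v-\tfrac12I\big)\big]+w|\Pi\delta_v|^2\ge0 .
\end{equation}
The posterior probabilities of the children are $e^{-\ell_v}$. The law of total covariance gives $\sum_ve^{-\ell_v}M_v=M_z+w\sum_ve^{-\ell_v}\delta_v\delta_v^\top$, and hence
\begin{equation}
\sum_ve^{-\ell_v}F_v=\sum_ve^{-\ell_v}\Phi(M_v)-\Phi(M_z).
\end{equation}
Since $M=0$ at the root, telescoping along the path yields $\E\Phi(M_J)=\ps F$.

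Suppose $\chi_v=1$. If $|\Pi u_v|^2\ge1/\beta$, then $F_v\ge w|\Pi\delta_v|^2\ge1$. Otherwise, let $u'$ be the unit vector in the direction of $(I-\Pi)u_v$, so that $|u'-u_v|\le2\beta^{-1/2}$. Testing \eqref{eq:Phi} with $\Pi+u'u'^\top$ gives $F_v\ge u'^\top M_vu'-\frac12$. In all cases, including $\chi_v=0$,
\begin{equation}
F_v\ge\chi_v\,u_v^\top M_vu_v-\tfrac12-4\beta^{-1/2}.
\end{equation}
By \eqref{eq:star} and \eqref{eq:thin},
\begin{equation}
\E\Phi(M_J(w))\ge\big(\tfrac12-o(1)\big)\nu.\label{eq:count}
\end{equation}

{\em Step 4: Thin directions cost rate.} Put $x=a/w$, which is $o(1)$. An eigenvalue $y\in[0,1]$ of $M_J(w)$ corresponds to the eigenvalue $-(y-x(1-y))$ of $(w+a)\Sigma_J(w)-I$. If $y\ge\frac12$, then
\begin{equation}
(y-x(1-y))^2\ge(y-x)^2\ge4\big(\tfrac12-x\big)\big(y-\tfrac12\big).
\end{equation}
Thus \eqref{eq:count} gives $\E\|(w+a)\Sigma_J(w)-I\|_F^2\ge(1-o(1))\nu$ for all $w\in[\Lambda^\epsilon,\Lambda^{1-\epsilon}]$. Substituting into \eqref{eq:g4},
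\begin{equation}
\rho\ge(1-o(1))\frac\nu{2n}\log\frac{\Lambda^{1-\epsilon}+a}{\Lambda^\epsilon+a}=(1-o(1))(1-\epsilon)(1-2\epsilon)\,R\,\frac{\log\Lambda}{2\Lambda}.
\end{equation}
Letting $\epsilon\downarrow0$ completes the proof of Theorem~\ref{thm:exact}.

\appendix
\subsection{Proof of Lemma~\ref{lem:sde}}\label{app:sde}
Under $\Pr_v$, $b_v(w)$ is the conditional mean of $X$ given the observations. So $W$ is the innovation process, which is a Brownian motion. Let
\begin{equation}
\Psi_v(w,y):=\log\int_{A_v}e^{y^\top x-w|x|^2/2}\,\dd x .
\end{equation}
Its gradient and Hessian in $y$ are $b_v$ and $\Sigma_v$, and $\partial_w\Psi_v=-\frac12(\tr\Sigma_v+|b_v|^2)$. It\^o's formula along $Y_w$ gives, for every node $z$,
\begin{equation}
\dd\Psi_z=b_z^\top\dd Y-\tfrac12|b_z|^2\,\dd w,\qquad\dd b_z=\Sigma_z(\dd Y-b_z\,\dd w).
\end{equation}
Substitute $\dd Y=\dd W+b_v\,\dd w$. Since $\ell_v=\Psi_{v^-}-\Psi_v$, we obtain \eqref{eq:dl}. We also obtain $\dd\delta_v=(\Sigma_v-\Sigma_{v^-})\dd W-\Sigma_{v^-}\delta_v\,\dd w$, which gives \eqref{eq:dxi}. Next, $\Sigma_v+b_vb_v^\top$ is the conditional expectation of $XX^\top$, hence a martingale, and $\dd b_v=\Sigma_v\dd W$. This gives \eqref{eq:dS}.

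The covariances are bounded. The means $b_v$ and $b_{v^-}$ have moments of all orders under $\Pr_v$, uniformly in $w$, because $\Pr_v$ has a bounded density with respect to $\Pr_{v^-}$. So the stochastic integrals are martingales. Finally, the drift of $M_v$ is $-\Sigma_vM_v\preceq0$.

\subsection{Proof of Lemma~\ref{lem:global}}\label{app:global}
Define $\eta(w):=n/(w+a)-\E\tr\Sigma_J(w)$ and $G(w):=(w+a)^2\eta(w)$. Centroids minimize squared error and $1/(1+a)=D$, so $G(1)\ge0$. By \eqref{eq:dS}, $\eta'=-n/(w+a)^2+\E\tr\Sigma_J^2$. Expanding the square shows that
\begin{equation}
G'(w)=\E\|(w+a)\Sigma_J(w)-I\|_F^2.\label{eq:G}
\end{equation}
Hence $G$ is nondecreasing and $\eta\ge0$.

Given $Y_w$, the means $b_v$ along the encoder's path form a martingale with increments $\delta_v$. Therefore
\begin{equation}
\ps{|\delta(w)|^2}=\frac nw-\E\tr\Sigma_J(w)=\frac{na}{w(w+a)}+\eta(w).\label{eq:delta}
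\end{equation}
By the chain rule, $\ps{\ell(w)}=H(J\mid Y_w)$. This tends to $0$ as $w\to\infty$, since $J$ takes finitely many values and $Y_w/w\to X$. Integrating \eqref{eq:dl} gives
\begin{equation}
\ps{\ell(w)}=\frac n2\log\Big(1+\frac aw\Big)+\frac12\int_w^\infty\eta(s)\,\dd s .\label{eq:H}
\end{equation}
This proves \eqref{eq:g1}. At $w=1$ it reads $\int_1^\infty\eta=2n\rho$.

With $x=a/w$, \eqref{eq:delta} and \eqref{eq:H} give $\ps{\gamma(w)}\le\frac n2\big(\log(1+x)-\frac x{1+x}\big)+n\rho$. The bracket is at most $x^2/2$, which proves \eqref{eq:g2}.

By Tonelli's theorem,
\begin{equation}
2n\rho\ge\int_w^\infty\frac{G(s)}{(s+a)^2}\,\dd s=\frac{G(w)}{w+a}+\int_w^\infty\frac{G'(s)}{s+a}\,\dd s .
\end{equation}
Taking $w=1$ and using \eqref{eq:G} proves \eqref{eq:g4}. The same display gives $0\le w^2\eta(w)\le2n\rho(w+a)$. Since $\ps{|\xi(w)|^2}=na-na^2/(w+a)+w^2\eta(w)$ by \eqref{eq:delta}, the bound \eqref{eq:g3} follows.

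\subsection{Proof of Lemma~\ref{lem:split}}\label{app:split}
Fix $Y_w$ and write $e^{-\ell_v}=\mathrm Q(t)$. Let $u$ be a unit vector with $u^\top\delta_v=|\delta_v|$. By (F1), under $\mu_{v^-}$ the variable $u^\top X$ has the law of $f(Z)$, where $Z\sim\mathcal N(0,1)$ and $f$ is nondecreasing and $w^{-1/2}$-Lipschitz. Among events of probability $\mathrm Q(t)$, an upper level set of $u^\top X$ has the largest covariance with it. Also, $w^{-1/2}Z-f(Z)$ is nondecreasing in $Z$. Therefore
\begin{equation}
\mathrm Q(t)\,|\delta_v|\le\operatorname{Cov}\big(f(Z),1\{Z>t\}\big)\le w^{-1/2}\operatorname{Cov}\big(Z,1\{Z>t\}\big)=w^{-1/2}\varphi(t).
\end{equation}
It follows that $\gamma_v\ge g(t):=-\log\mathrm Q(t)-\frac12\lambda(t)^2$, where $\lambda:=\varphi/\mathrm Q$.

The function $g$ is continuous. It is positive, being the relative entropy of the law of $Z$ given $Z>t$ with respect to $\mathcal N(\lambda(t),1)$. As $t\to-\infty$, $\lambda(t)^2=o(-\log\mathrm Q(t))$. As $t\to\infty$, $\lambda(t)=t+O(1/t)$ and $g(t)=\log t+O(1)$. So the ratio $g(t)/\log(1-\log\mathrm Q(t))$ tends to $1$ and $\frac12$ at the two ends, and its infimum is positive. This proves the first claim.

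Every exponential tilt of $\mu_{v^-}$ has covariance $\preceq I/w$. Hence $\int e^{\theta^\top(x-b_{v^-})}\dd\mu_{v^-}\le e^{|\theta|^2/(2w)}$ for all $\theta$. Under $\mu_v$, let $V:=\xi_v^\top(X-b_v)$, which is centered and log-concave. Since $\mu_v\le e^{\ell_v}\mu_{v^-}$, the choice $\theta=\xi_v$ gives
\begin{equation}
\E e^V\le\exp\big\{\ell_v+\tfrac w2|\delta_v|^2-w|\delta_v|^2\big\}=e^{\gamma_v}.
\end{equation}
Thus $\E|V|=2\E V_+\le2\log(1+\E e^V)\le2(1+\gamma_v)$. The second claim follows from (F2).

\subsection{Proof of Lemma~\ref{lem:jensen}}\label{app:jensen}
The function $\ell$ is a difference of finite convex functions, so it is continuous. Let $C_1=274$. We show that if $\lambda\ge1$ and $\Pr_q\{\ell\le\lambda\}\ge\frac12$, then
\begin{equation}
\E_q\ell\le C_1\,\E_q\min\{\ell,\lambda\}.\label{eq:trunc}
\end{equation}

Suppose not. Apply (F3) to $g_1=q\,(1\{\ell<2\lambda\}-\frac13)$ and $g_2=q\,(\ell-C_1\min\{\ell,\lambda\})$. We obtain a log-concave probability density on $[0,1]$ and a continuous nonnegative function on $[0,1]$, which we again call $q$ and $\ell$. For this pair $qe^\ell$ is log-concave, $\Pr_q\{\ell<2\lambda\}>\frac13$, and \eqref{eq:trunc} fails.

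Let $F$ be the distribution function of $q$ and let $q_*=\max q$. Let $\mathcal J=(t_0,t_1)$ be a component of the open set $\{t\in(0,1):\ell(t)>2\lambda\}$. Its mass is at most $\frac23$. After a reflection we may therefore assume $F(t_0)\ge\frac16$, and then $\ell(t_0)=2\lambda$.

Choose $t'$ with $F(t')=\frac1{12}$. Then $t_0-t'\ge1/(12q_*)$, and $q(t')\ge q_*/12$ by (F2). Since $\ell(t')\ge0$, the concave function $\log q+\ell$ has slope at most $12q_*(2\lambda+\log12)\le54\lambda q_*$ to the right of $t_0$. So for $t\in\mathcal J$,
\begin{equation}
\ell(t)\le2\lambda+54\lambda q_*(t-t_0)+\log\frac{q(t_0)}{q(t)}.\label{eq:exc}
\end{equation}
By (F2), the hazard rate $q/(1-F)$ is at least $q_*/5$ to the right of $t_0$. Hence $\E_q[t-t_0\mid\mathcal J]\le\E_q[t-t_0\mid t>t_0]\le5/q_*$. Applying (F2) to $q$ conditioned on $\mathcal J$ gives $\Pr_q\{q(t)\le e^{-s}q(t_0)\mid\mathcal J\}\le2e^{-s}$ for $s\ge0$. So the last term of \eqref{eq:exc} has conditional mean at most $2$. Altogether $\E_q[\ell\mid\mathcal J]\le C_1\lambda$.

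Outside these components, $\ell\le2\min\{\ell,\lambda\}$. Summing over the components shows that \eqref{eq:trunc} holds for the one-dimensional pair. This contradiction proves \eqref{eq:trunc}.

Now return to $\bbR^n$, and let $\lambda$ be the larger of $1$ and a median of $\ell$. If $\lambda=1$, then
\begin{equation}
\E_q\log(1+\ell)\ge(\log2)\,\E_q\min\{\ell,1\}\ge\frac{\log2}{C_1}\,\E_q\ell\ge\frac{\log2}{C_1}\log(1+\E_q\ell).
\end{equation}
If $\lambda>1$, then $\E_q\ell\le C_1\lambda$, and
\begin{equation}
\E_q\log(1+\ell)\ge\frac12\log(1+\lambda)\ge\frac1{2C_1}\log(1+\E_q\ell).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:paths}}\label{app:paths}
Let $Z_w:=w\ell_v(w)$, so that $Z_1=\ell_v(1)$. By \eqref{eq:dl}, $\dd Z=\gamma_v\,\dd w-\xi_v^\top\dd W$. Here $\gamma_v\ge0$ and $|\xi_v|^2\le2Z$. By It\^o's formula, the drift of $(Z_1-Z_w)_+^2$ is at most $|\xi_v|^2\,1\{Z_w<Z_1\}\le2Z_1$. Hence $\E_v(Z_1-Z_w)_+^2\le2Z_1w$, and Markov's inequality gives \eqref{eq:p1}.

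For \eqref{eq:p2}, put
\begin{equation}
\alpha_1:=\int_w^{w'}\E_v\|M_{v^-}-M_v\|_F^2\,\dd s,\qquad\alpha_2:=\int_w^{w'}\E_v\big[\xi_v^\top M_{v^-}\xi_v\big]\frac{\dd s}s .
\end{equation}
By \eqref{eq:dxi} and It\^o's formula, $\E_v|\xi_v(w')|^2-\E_v|\xi_v(w)|^2=\alpha_1+2\alpha_2$. On the other hand, the It\^o isometry, the Cauchy--Schwarz inequality and $M_{v^-}^2\preceq M_{v^-}$ give
\begin{equation}
\E_v|\xi_v(w')-\xi_v(w)|^2\le2\alpha_1+2\alpha_2\log(w'/w).
\end{equation}
Comparing the two expressions proves \eqref{eq:p2}.

\end{document}
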